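\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bt}{\mathrm{B}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Singular Points of Minimizers]{Singular Points of Minimizers in the Fractional Unstable Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We consider minimizers of the energy associated with the equation
 \[
  (-\Delta)^s u=\chi_{\{u>c\}}
 \]
 in $N$ variables. For every $0<s<1$ we show that the free boundary is $C^1$ outside a closed set of Hausdorff dimension at most $N-3$. The bound previously known was $N-2$, and only for $s>1/2$. The new bound is attained when $s$ is close to $1$, and it improves to $N-4$ when $1/2\le s\le 7/8$. We also show that for every $s$ there are singular minimizers in high dimensions.
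\end{abstract}

\maketitle

\section{Introduction}

Allen and Smit Vega Garcia \cite{AS} proposed the equation
\begin{equation}\label{e:frac}
 (-\Delta)^s u=\chi_{\{u>c\}}
\end{equation}
as a model for a reaction which ignites on the boundary of a body. Its interior counterpart $-\Delta u=\chi_{\{u>0\}}$ is the unstable obstacle problem of Monneau and Weiss \cite{MW}; see \cite{FMP} for a recent account. In both problems the energy is not convex and solutions can have singular free boundaries. The question is which singularities survive for minimizers.

Through the extension of Caffarelli and Silvestre \cite{CS}, equation \eqref{e:frac} in $\R^N$ leads to the functional
\begin{equation}\label{e:J}
 J(v)=\int_{\Omega^+}y^a|\nabla v|^2-2\int_{\Omega'}|v|,\qquad a=1-2s,
\end{equation}
on a domain $\Omega\subset\R^n$, $n=N+1$. In \cite{AS} the last integrand is $\lambda_+v^++\lambda_-v^-$ with $\lambda_\pm\ge0$ not both zero. Adding a multiple of $y^{2s}$ to $v$ and multiplying by a positive constant reduces this to \eqref{e:J} without moving the free boundary \cite[Proposition 1.1]{AS}. We call $u$ a minimizer if $J(u)\le J(u+\phi)$ for every $\phi$ of finite energy with compact support in $\Omega$. Its free boundary is
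\[
 \Gamma=\{x\in\Omega'\mid u(x,0)=0\}.
\]
For $s>1/2$ the singular set is $S=\Gamma\cap\{\nabla_xu=0\}$, as in \cite{AS}. For $s\le1/2$ we let $S$ be the set of points near which $\Gamma$ is not a Lipschitz graph.

The main theorem of \cite{AS} states that $\dim_\H S\le n-3$ when $s>1/2$. We know of no later improvement. That paper also asks whether minimizers have any singular points when $s>1/2$, how regular $\Gamma$ is when $s\le1/2$, and whether its symmetric solutions in dimension $n=3$ are minimizers when $s\le1/2$.

Our first main result, Theorem \ref{t:main}, says that $\Gamma\setminus S$ is a $C^1$ hypersurface of $\R^N$ and that
\[
 \dim_\H S\le n-4\quad\text{for all }0<s<1,\qquad
 \dim_\H S\le n-5\quad\text{for }\tfrac12\le s\le\tfrac78 .
\]
A negative bound means that $S$ is empty. In particular, the symmetric solutions of \cite{AS} are never minimizers.

Our second main result is that singular minimizers exist. For $s$ close to $1$ and every $n\ge4$, Theorem \ref{t:sharp} gives a minimizer with $\dim_\H S=n-4$. Thus $n-4$ is the best bound valid for all $s$. Theorem \ref{t:simons} gives a singular minimizer for every $0<s<1$ when $n\ge37$. It follows that the first dimension $n^*(s)$ in which singular minimizers occur depends on $s$, and
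\[
 4\le n^*(s)\le37,\qquad n^*(s)\ge5\ \text{ on }[\tfrac12,\tfrac78],\qquad n^*(s)=4\ \text{ for $s$ near }1 .
\]
We do not determine $n^*(s)$ when $s$ is not close to $1$.

The proofs work with the sign of $u$, which behaves like a minimizer of a nonlocal perimeter with the locally integrable kernel $|x|^{2s-N}$. We borrow several ideas from the theory of nonlocal minimal surfaces, where the kernel is $|x|^{-N-\sigma}$ with $0<\sigma<1$. Comparison with local translates, and the $BV$ estimate it yields, come from Savin and Valdinoci \cite{SV} and from Cinti, Serra and Valdinoci \cite{CSV}. Their classification of planar cones does not carry over, because here the energy in $B_R$ grows like $R^{2+2s}$. We instead test with the modulus of a directional derivative, in the spirit of \cite{SZ}, in a direction for which the long range part of the kernel cancels. The use of critical Hardy weights to pass from a cone to its link appears in \cite{DPW,CCS,Cas,T}.

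Our example near $s=1$ is modelled on the axially symmetric singularity found for $s=1$ by Andersson, Shahgholian and Weiss \cite{ASW}. In high dimensions we use the Simons cone, with the quartic level sets of De Philippis and Paolini \cite{DP} and a version of Cabr\'e's calibration \cite{Cab}. For the fractional perimeter these level sets were recently used by Novaga and Paolini \cite{NP}, and by del Pino and Wei \cite{PW}, who prove minimality in $\R^8$ for all $0<\sigma<1$ and also use Gaussian kernels. Those theorems do not cover our kernel.

The paper is organized as follows.
\begin{itemize}
 \item Section \ref{s:pre} treats blow-ups and derives a variational inequality and a $BV$ estimate for the sign of a minimizer.
 \item Section \ref{s:free} proves the regularity of flat free boundaries for $s\le1/2$.
 \item Section \ref{s:singular} classifies homogeneous minimizers in low dimensions and bounds the singular set.
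 \item Section \ref{s:examples} constructs singular minimizers and lists some open questions.
\end{itemize}

\subsection{Notation}
We assume $N\ge2$; the case $N=1$ is included by adding a variable. We put $p=N-2s>0$.
\begin{itemize}
 \item Points are $X=(x,y)\in\R^N\times\R$, and $x$ is identified with $(x,0)$. Domains and functions are even in $y$. We write $\Omega^+=\Omega\cap\{y>0\}$ and $\Omega'=\Omega\cap\{y=0\}$.
 \item $m=\sgn u(\cdot,0)$, and $u_{x_0,r}(X)=r^{-2s}u(x_0+rX)$.
 \item A \emph{homogeneous minimizer} is a minimizer in every ball which is homogeneous of degree $2s$.
 \item $G(X)=c_0|X|^{-p}$, with $c_0>0$ chosen so that $\int_{\{y>0\}}y^a\nabla G\cdot\nabla\phi=\phi(0)$ for $\phi\in C_c^\infty(\R^n)$. Convolutions are taken over $\R^N$.
 \item On $\R^N$ we split $G=G^\eps+G_\eps$, where $G^\eps=G\vartheta(\cdot/\eps)$ and $\vartheta\in C_c^\infty(B_1')$ is radial with $0\le\vartheta\le1$ and $\vartheta=1$ on $B'_{1/2}$. We set $u_\eps=u(\cdot,0)-G^\eps*m$.
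\end{itemize}

\section{Preliminaries}\label{s:pre}

Let $u$ be a minimizer. The one-sided derivative of $J$ in the direction $\phi$ gives
\[
 \int y^a\nabla u\cdot\nabla\phi\ge\int m\phi+\int_\Gamma|\phi|.
\]
Using both $\phi$ and $-\phi$, we find that $\Gamma$ has Lebesgue measure zero and that
\begin{equation}\label{e:EL}
 \int_{\Omega^+}y^a\nabla u\cdot\nabla\phi=\int_{\Omega'}m\phi .
\end{equation}
Hence in a ball $B\subset\Omega$ we have
\begin{equation}\label{e:rep}
 u=G*(m\chi_{B'})+H,
\end{equation}
where $H$ is an even solution of $\operatorname{div}(|y|^a\nabla H)=0$. Such functions are smooth, and their derivatives are bounded in the interior in terms of $\sup|H|$; see \cite{STV}. Therefore $u$ is continuous, $u_\eps$ is smooth, and $\nabla_xu$ is continuous if $s>1/2$.

\begin{proposition}\label{p:blow}
 \emph{(i)} A locally bounded sequence of minimizers has a subsequence converging to a minimizer, locally uniformly and locally strongly in the energy norm. The signs converge almost everywhere. If $s>1/2$, the traces converge in $C^1_{loc}$.

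 \emph{(ii)} If $x_0\in\Gamma$, there are vectors $q_r\in\R^N$ such that $u_{x_0,r}-q_r\cdot x$ stays bounded on every ball as $r\to0$. These vectors stay bounded if $s<1/2$, and also if $s>1/2$ and $x_0\in S$.

 \emph{(iii)} If the $q_r$ stay bounded, then every sequence $r_k\to0$ has a subsequence along which $u_{x_0,r_k}$ converges to a homogeneous minimizer.
\end{proposition}

\begin{proof}
 The uniform and $C^1$ convergence in (i) follow from \eqref{e:rep}. Testing \eqref{e:EL} with a cutoff times $u_k-u_l$ gives strong convergence, so the limit is a minimizer. Its zero set is null, so the signs converge.

 For (ii) take $x_0=0$ and
 \[
  q_r=r^{1-2s}\Big(\nabla_xH(0)+\int_{B'\setminus B_r'}\nabla G(-z)m(z)\,dz\Big).
 \]
 Let $|X|\le Rr$. In \eqref{e:rep}, the region $|z|<2Rr$ contributes $O(r^{2s})$. In the remaining region we expand $G$ to first order, with total error $Cr^2\int_{|z|>r}|z|^{-p-2}=O(r^{2s})$. The error for $H$ is $O(r^2)$. The last claim follows from $|\nabla G(z)|\le C|z|^{-p-1}$.

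 For (iii) we use the Weiss functional of \cite{ALP,AS},
 \[
  W(r)=r^{-N-2s}J(u;B_r)-2s\,r^{-N-2s-1}\int_{(\partial B_r)^+}y^au^2 .
 \]
 Comparing $u$ with the $2s$-homogeneous function having the same values on $\partial B_r$ gives
 \[
  W'(r)\ge r^{-N-2s}\int_{(\partial B_r)^+}y^a\big(\partial_ru-2su/r\big)^2 .
 \]
 The rescalings are locally bounded, so $W(0+)$ is finite. By (i), every limit has constant $W$ and is therefore homogeneous.
\end{proof}

\subsection{Variations of the sign}
Let $u$ be a minimizer in $B_4$. Fix $\zeta\in C_c^\infty(B_4)$ with $\zeta=1$ on $B_3$. The function
\[
 h(x,z)=\int_{B_4^+}y^aG(X-x)G(X-z)|\nabla\zeta|^2\,dX
\]
is smooth on $\overline{B_2'}\times\overline{B_2'}$. For bounded functions supported in $B_2'$ we define
\[
 \langle f_1,f_2\rangle=\iint\big(G(x-z)-h(x,z)\big)f_1(x)f_2(z),\qquad
 \D(\delta)=-2\int u\delta-\langle\delta,\delta\rangle .
\]

\begin{lemma}\label{l:dual}
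 If $|m+\delta|\le1$, then $\D(\delta)\ge0$. In particular, if $m$ is constant on $F\subset B_2'$, then
 \begin{equation}\label{e:flip}
  \iint_{F\times F}G(x-z)\le\int_F|u|+C|F|^2,\qquad C=C(N,s).
 \end{equation}
 If $u$ is a minimizer in every ball, we may take $h=0$ and $C=0$, and allow any bounded support.
\end{lemma}

\begin{proof}
 Let $\phi=\zeta\,(G*\delta)$. By \eqref{e:EL} and the inequality $|u+\phi|\ge(m+\delta)(u+\phi)$,
 \[
  0\le J(u+\phi)-J(u)\le\int y^a|\nabla\phi|^2-2\int\delta(u+\phi).
 \]
 Testing the equation of $G*\delta$ with $\zeta\phi$ gives $\int y^a|\nabla\phi|^2=\iint(G+h)\delta(x)\delta(z)$. So the right side equals $\D(\delta)$. The choice $\delta=-2m\chi_F$ gives \eqref{e:flip}. For the last claim use $\zeta(\cdot/R)$, which replaces $h$ by $R^{-p}h(\cdot/R,\cdot/R)$, and let $R\to\infty$.
\end{proof}

This gives a short proof of a fact from \cite{AS}.

\begin{corollary}\label{c:both}
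 Both phases $\{u>0\}$ and $\{u<0\}$ meet every thin ball centered on $\Gamma$.
\end{corollary}

\begin{proof}
 Suppose that $0\in\Gamma$ and $m=1$ a.e.\ near $0$. Then $u+|y|^{2s}/2s$ is smooth near $0$. Since $u(\cdot,0)$ has a minimum at $0$, we get $0\le u(x,0)\le C|x|^2$. Now \eqref{e:flip} with $F=B_r'$ gives $r^{N+2s}\le C(r^{N+2}+r^{2N})$, which fails for small $r$. The case $m=-1$ is symmetric.
\end{proof}

Next we deform $m$. Given a unit vector $e\in\R^N$ and a smooth compactly supported $\eta\ge0$, put for small $|t|$
\[
 \Psi_t(x)=x-t\eta(x)e,\qquad m_t=m\circ\Psi_t^{-1},\qquad D(t)=\D(m_t-m).
\]
Expanding the quadratic terms shows that
\[
 \D(\max(f_1,f_2))+\D(\min(f_1,f_2))=\D(f_1)+\D(f_2)-2\langle(f_1-f_2)^+,(f_1-f_2)^-\rangle .
\]
With $f_1=m_t-m$ and $f_2=m_{-t}-m$, Lemma \ref{l:dual} gives
\begin{equation}\label{e:cut}
 2\big\langle(m_t-m_{-t})^+,(m_t-m_{-t})^-\big\rangle\le D(t)+D(-t).
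\end{equation}

Two changes of variables control the right side. Let $j_t=1-t\partial_e\eta$ be the Jacobian of $\Psi_t$. For smooth $f$,
\begin{equation}\label{e:cv1}
 \int f(m_t-m)=\int\big(f(\Psi_t)j_t-f\big)m
 =\int\Big(-t\,\partial_e(\eta f)+\frac{t^2}2\partial_e(\eta^2\partial_ef)\Big)m+O(t^3).
\end{equation}
If $k$ is $G$ or $G^\eps$, and $B'$ is a ball containing $\supp\eta$, then
\begin{equation}\label{e:cv2}
 \iint_{B'\times B'}k(x-z)m_t(x)m_t(z)=\iint_{B'\times B'}k(\Psi_tx-\Psi_tz)\,j_t(x)j_t(z)\,m(x)m(z).
\end{equation}
The second $t$-derivative of the last integrand is bounded by $C\|\nabla\eta\|_\infty^2G(x-z)$. It vanishes unless $x$ or $z$ lies in $\supp\eta$. For $k=G^\eps$ it also vanishes when $|x-z|>2\eps$.

\begin{lemma}\label{l:BV}
 Let $u$ be a minimizer in $B_4$ with $|u|\le M$, where $M\ge1$. Then $m\in BV(B'_{3/2})$, and
 \[
  |Dm|(B_r'(x_0))\le C(N,s)\sqrt M\,r^{N-1-s}\qquad\text{for }x_0\in B_1',\ r\le1/2 .
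 \]
\end{lemma}

\begin{proof}
 By a covering argument it suffices to treat $x_0\in B'_{3/2}$ and $r\le r_0$. We choose $r_0\le1/8$ so that $h\le G/2$ when $|x-z|\le6r_0$. Take $\eta=1$ on $B'_{2r}(x_0)$, supported in $B'_{3r}(x_0)$, with $|\nabla\eta|\le C/r$. By \eqref{e:rep},
 \[
  D(t)=\iint_{B_4'\times B_4'}G(x-z)\big(m(x)m(z)-m_t(x)m_t(z)\big)-2\int H(m_t-m)+\iint h\,(m_t-m)(m_t-m).
 \]
 So \eqref{e:cv1} and \eqref{e:cv2} give $D(t)+D(-t)\le CMr^{N-2}t^2$ for small $t>0$. In $B_r'(x_0)$ the function $d=m_t-m_{-t}$ equals $m(\cdot+te)-m(\cdot-te)$. Hence \eqref{e:cut} yields
 \[
  \int_{B'_r(x_0)}d^+\int_{B'_r(x_0)}d^-\le CMr^{2(N-1-s)}t^2 .
 \]
 Also $|\int_{B_r'(x_0)}d\,|\le Cr^{N-1}t$. Therefore $\int_{B_r'(x_0)}|d|\le C\sqrt M\,r^{N-1-s}t$, and we let $t\to0$.
\end{proof}

For a homogeneous minimizer the measure $\mu=\partial_em$ is thus locally finite. It has the form $d\mu=r^{N-2}\,dr\,d\bar\mu$ with a finite signed measure $\bar\mu$ on $\Sp^{N-1}$.

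\begin{lemma}\label{l:formula}
 Let $u$ be a homogeneous minimizer and let $X_0=(0,1)$. For $y>0$,
 \begin{equation}\label{e:der}
  \partial_eu(X)=\partial_eu(X_0)+\int\big(G(X-z)-G(X_0-z)\big)\,d\mu(z).
 \end{equation}
 The same formula holds on $\R^N$ with $\partial_eu_\eps(x)$ and $G_\eps(x-z)$ in place of $\partial_eu(X)$ and $G(X-z)$. If $s<1/2$, then $\partial_eu_\eps=G_\eps*\mu$. If $s>1/2$, then
 \begin{equation}\label{e:der2}
  \partial_eu(X)=\int\big(G(X-z)-G(z)\big)\,d\mu(z).
 \end{equation}
 If $s\ge1/2$, the set $\{m=1\}$ is not a half-space.
\end{lemma}

\begin{proof}
 Let $\chi_R$ be a standard cutoff between $B'_R$ and $B'_{2R}$, and let $H_R=u-G*(\chi_Rm)$. Then $|H_R|\le CR^{2s}$ in $B_R$, and
 \[
  \partial_eu=\partial_eH_R+G*(m\,\partial_e\chi_R)+G*(\chi_R\mu).
 \]
 On bounded sets the first two terms have gradient $O(R^{2s-2})$. Letting $R\to\infty$ gives \eqref{e:der}, and likewise its analogue for $u_\eps$.

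 If $s<1/2$, the integral $G*\mu$ converges. If $s>1/2$, the integral in \eqref{e:der2} converges. In either case the integral is homogeneous of degree $2s-1\ne0$ and differs from $\partial_eu$ by a constant. That constant must be zero, and the stated formulas follow.

 Finally suppose $m=\sgn x_N$ and take $e=e_N$. If $s=1/2$, then \eqref{e:der} shows that $\partial_eu(0,y)$ is strictly decreasing in $y$, although it is homogeneous of degree zero. If $s>1/2$, then \eqref{e:der2} gives $\partial_eu(te_N,0)<0$ for $t>0$, although $u(0)=0$ and $u(te_N,0)>0$.
\end{proof}

\section{The Free Boundary}\label{s:free}

When $s>1/2$, the implicit function theorem applies on $\Gamma\setminus S$. When $s\le1/2$, we replace it by the next lemma, which upgrades approximate monotonicity to exact monotonicity by an iteration of De Giorgi type.

\begin{lemma}\label{l:mono}
 There is $c_*=c_*(N,s)>0$ with the following property. Let $u$ be a minimizer in $B_4$, let $e$ be a unit vector, and let $\eps\le1/4$ and $\Lambda>0$. Assume that
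 \begin{itemize}
  \item[(i)] $\partial_eu_\eps>\Lambda$ on $\Gamma\cap\overline{B_1'}$;
  \item[(ii)] $(\partial_em)^-(B_r'(x))\le c_*\Lambda r^{N-1-s}$ for all $x\in B_1'$ and $r\le1/2$.
 \end{itemize}
 Then $\partial_em\ge0$ in $B'_{1/4}$.
\end{lemma}

\begin{proof}
 For small $t>0$ define
 \[
  A=\{x\in B'_{3/4}\mid u(x)>0>u(x+te)\},\qquad d\sigma=\frac2{\Lambda t}\chi_A\,dx .
 \]
 It suffices to show that $\sigma(B'_{1/4})=0$. Since $m(\cdot+te)-m$ is an integral of translates of $\partial_em$, (ii) gives
 \begin{equation}\label{e:morrey}
  \sigma(B'_r(x))\le c_*r^{N-1-s}\qquad\text{for }x\in B'_{3/4},\ r\le1/2 .
 \end{equation}
 In particular $\sigma$ has total mass at most $Cc_*$.

 If $x\in A$, the segment from $x$ to $x+te$ meets $\Gamma$. So for small $t$, (i) implies
 \[
  u(x)-u(x+te)\le-\Lambda t+2\int_AG(x-z)\,dz\qquad\text{for }x\in A\cap B'_{1/2}.
 \]
 Let $F=A\cap B_r'$ with $r\le1/2$. We apply \eqref{e:flip} to $F$ and to $F+te$ and add:
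 \[
  2\iint_{F\times F}G\le-\Lambda t|F|+2\iint_{F\times A}G+C|F|^2 .
 \]
 In terms of $\sigma$ this reads
 \begin{equation}\label{e:DG}
  \sigma(B_r')\le\int_{B_r'}\int_{|z|\ge r}G(x-z)\,d\sigma(z)\,d\sigma(x)+C\sigma(B_r')^2 .
 \end{equation}

 Put $r_j=\frac14+2^{-j-2}$, $b_j=\sigma(B'_{r_j})$ and $\alpha=s/(N+s)$. Fix $Q\ge2^{N+1}$ with $Q^\alpha\ge2$. We prove by induction that $b_j\le bQ^{-j}$, where $b=b(N,s)$ is small and $c_*$ is chosen after $b$. The mass bound gives the cases $j=0,1$.

 Assume the claim up to $j+1$, and let $r_{j+2}<r<r_{j+1}$. For $x\in B_r'$,
 \[
  \int_{|z|\ge r_j}G(x-z)\,d\sigma(z)\le Cc_*+C\sum_{i<j}2^{iN}b_i\le C(c_*+b).
 \]
 So this part of \eqref{e:DG}, together with its last term, is at most $\frac12\sigma(B_r')$ and can be absorbed. We integrate what remains in $r$. The set of $r$ with $|x|<r\le|z|$ has length at most $|x-z|$, so for any $\rho\le1/2$,
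 \[
  b_{j+2}\le C2^j\iint_{B'_{r_j}\times B'_{r_j}}|x-z|^{1-p}\,d\sigma\,d\sigma\le C2^jb_j\big(\rho^s+b_j\rho^{-N}\big).
 \]
 Here we used \eqref{e:morrey} on dyadic annuli in the region $|x-z|<\rho$. Taking $\rho=b_j^{1/(N+s)}$ gives
 \[
  b_{j+2}\le C2^jb_j^{1+\alpha}\le Cb^{1+\alpha}Q^{-j}\le bQ^{-j-2}.
 \]
 Hence $b_j\to0$, as required.
\end{proof}

Call a sequence of minimizers $v_k$ in $B_4$ \emph{flat} if, after rotations of $\R^N$, one of the following holds.
\begin{itemize}
 \item[(a)] $v_k$ converges uniformly to a bounded minimizer $v$ whose sign is $\sgn x_N$.
 \item[(b)] $v_k-M_kx_N$ is uniformly bounded, for some $M_k\to\infty$.
\end{itemize}

\begin{lemma}\label{l:flat}
 Let $s\le1/2$, let $v_k$ be flat, and let $0<\theta<1/2$. For large $k$, the free boundary of $v_k$ in $B'_{1/4}$ is locally a Lipschitz graph in the direction $e_N$, with constant at most $2\theta$.
\end{lemma}

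\begin{proof}
 We check the hypotheses of Lemma \ref{l:mono} for all unit vectors $e$ with $e\cdot e_N\ge\theta$.

 In case (b) take $\eps=1/4$. By \eqref{e:rep}, $\partial_e(v_k)_\eps\ge\theta M_k-C$ on $\overline{B'_1}$. So (i) holds with $\Lambda=\theta M_k/2$. Since $\sqrt{M_k}=o(\Lambda)$, Lemma \ref{l:BV} gives (ii).

 In case (a), Lemma \ref{l:BV} gives (ii) for a large $\Lambda$ independent of $k$. For $x\in\overline{B_1'}$ with $x_N=0$, \eqref{e:rep} gives
 \[
  \partial_ev_\eps(x)\ge2\theta\int_{B_4'\cap\{z_N=0\}}G_\eps(x-z)\,d\H^{N-1}-C,
 \]
 with $C$ independent of $\eps$. The integral tends to infinity as $\eps\to0$, because $p\ge N-1$. Fix $\eps$ so that the right side exceeds $2\Lambda$. The functions $(v_k)_\eps$ converge to $v_\eps$ in $C^1$. By Corollary \ref{c:both}, the trace of $v$ vanishes only on $\{x_N=0\}$, so the free boundaries of the $v_k$ approach this plane. Hence (i) holds for large $k$.

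 Thus $\sgn v_k$ is nondecreasing in $B'_{1/4}$ along all these directions. By Corollary \ref{c:both}, at each free boundary point $v_k$ is positive in the corresponding open cone and negative in the opposite cone. This proves the lemma.
\end{proof}

\begin{lemma}\label{l:lipcone}
 Let $s\le1/2$, and let $u$ be a homogeneous minimizer with $\partial_em\ge0$ for all $e$ in a nonempty open subset of $\R^N$. Then $s<1/2$ and $\{m=1\}$ is a half-space.
\end{lemma}

\begin{proof}
 By Corollary \ref{c:both}, $m$ is not constant. So $V=\{e\mid\partial_em=0\}$ is a proper subspace, and the closed cone $\mathcal C=\{e\mid\partial_em\ge0\}$ is not all of $\R^N$. By assumption there is a unit vector in $\mathcal C\setminus V$. Let $e$ be any such vector.

 If $s=1/2$, then \eqref{e:der} makes $\partial_eu(0,y)$ strictly decreasing in $y$, which contradicts homogeneity. So $s<1/2$, and for $\eps=1/4$ we have $\partial_eu_\eps=G_\eps*\partial_em>\Lambda$ on $\overline{B_1'}$ for some $\Lambda>0$. This persists for $e'$ near $e$, and
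 \[
  (\partial_{e'}m)^-\le|e'-e|\,|Dm| .
 \]
 Lemmas \ref{l:BV} and \ref{l:mono} and homogeneity now give $e'\in\mathcal C$ for $e'$ near $e$.

 Hence $\mathcal C\setminus V$ is a nonempty proper subset of $\R^N\setminus V$ which is both open and closed. So $\R^N\setminus V$ is disconnected and $V$ is a hyperplane. Thus $m$ depends on one variable.
\end{proof}

\begin{theorem}\label{t:reg}
 Let $0<s<1$ and let $u$ be a minimizer.
 \begin{itemize}
  \item[(i)] $S$ is relatively closed, and $\Gamma\setminus S$ is a $C^1$ hypersurface.
  \item[(ii)] If minimizers $u_k$ converge locally uniformly to $u$, and points $x_k\in S(u_k)$ converge to $x_0\in\Omega'$, then $x_0\in S(u)$.
  \item[(iii)] If $x_0\in S$, every sequence $u_{x_0,r_k}$ with $r_k\to0$ has a subsequence converging to a homogeneous minimizer which is singular at $0$.
 \end{itemize}
\end{theorem}

\begin{proof}
 For $s>1/2$ this follows from Proposition \ref{p:blow}. Let $s\le1/2$, so that $S$ is closed by definition.

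 Let $x_0\in\Gamma\setminus S$. We claim that $u_{x_0,r_j}$ is flat for some sequence $r_j\to0$. If the vectors $q_r$ are unbounded, we are in case (b). Otherwise there is a homogeneous blow-up. By Corollary \ref{c:both}, $u$ has opposite signs on the two sides of the Lipschitz graph $\Gamma$. So the blow-up satisfies the hypothesis of Lemma \ref{l:lipcone}, and we are in case (a).

 By Lemma \ref{l:flat}, the normal to $\Gamma$ has arbitrarily small oscillation in small neighborhoods of $x_0$. This holds at every point of $\Gamma\setminus S$, which proves (i).

 For (ii), suppose that $x_0\notin S(u)$ and take $r_j$ as above. If $k(j)$ grows fast enough, the sequence $(u_{k(j)})_{x_0,r_j}$ is also flat and $|x_{k(j)}-x_0|<r_j/8$. Lemma \ref{l:flat} then contradicts $x_{k(j)}\in S(u_{k(j)})$.

 Finally, if $x_0\in S$, Lemma \ref{l:flat} excludes case (b). So the $q_r$ stay bounded, and (iii) follows from Proposition \ref{p:blow} and (ii).
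\end{proof}

\section{Singular points}\label{s:singular}

Theorem \ref{t:reg} supplies the input for Federer's dimension reduction.

\begin{lemma}\label{l:federer}
 Let $N_0\ge2$. Suppose that no homogeneous minimizer with $2\le N\le N_0$ is singular at $0$. Then for any minimizer, $S$ is empty if $N\le N_0$, $S$ is locally finite if $N=N_0+1$, and $\dim_\H S\le N-N_0-1$ in higher dimensions.
\end{lemma}

\begin{proof}
 The first claim follows from Theorem \ref{t:reg}(iii).

 If $u$ is homogeneous and $0\ne x_0\in S$, then
 \[
  u_{x_0,r}(X+tx_0)=(1+rt)^{2s}u_{x_0,r}\big(X/(1+rt)\big).
 \]
 So blow-ups at $x_0$ are constant in the direction $x_0$. A function which is constant in one thin direction is a minimizer in every ball if and only if it is one in the remaining variables. Indeed, one slices competitors for one implication, and spreads a competitor over a long interval for the other. Thus a nonzero singular point of a homogeneous minimizer produces a singular homogeneous minimizer in one dimension less.

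 Suppose that $N=N_0+1$ and that singular points $x_k$ accumulate at $x_0$. Blowing up at the scales $|x_k-x_0|$ gives a homogeneous minimizer with a singular point on $\Sp^{N-1}$, which is impossible. The dimension bound follows by the standard induction \cite[Chapter 11]{G}, which uses only the properties above and Theorem \ref{t:reg}(ii), (iii).
\end{proof}

To classify cones we write $x=e^\xi\omega$ and $z=e^{\xi+\ell}\omega'$ with $\omega,\omega'\in\Sp^{N-1}$, and let $\theta$ be the angle between $\omega$ and $\omega'$. Then $|x-z|^{-p}=(|x||z|)^{-p/2}g(\ell,\theta)$, where
\[
 g(\ell,\theta)=(2\cosh\ell-2\cos\theta)^{-p/2}.
\]
We also put
\[
 K(\theta)=\int_\R g(\ell,\theta)\,d\ell,\qquad \beta=N-1-\frac p2=\frac{N-2}2+s .
\]
The function $K$ is strictly decreasing, and $K(\pi)=\Bt(p/2,p/2)$, where $\Bt$ is the Beta function. Fix $0\le\zeta_0\in C_c^\infty(\R)$ with $\int\zeta_0^2=1$. For $T\ge1$ define
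\begin{equation}\label{e:eta}
 \eta_T(e^\xi\omega)=e^{-\beta\xi}\,T^{-1/2}\zeta_0(\xi/T),\qquad
 \rho_T(\ell)=\int\zeta_0(\xi)\zeta_0(\xi+\ell/T)\,d\xi .
\end{equation}
Then $\rho_T\to1$ as $T\to\infty$, and $0\le1-\rho_T\le C\min(1,\ell^2)$.

\begin{proposition}\label{p:plane}
 Let $N=2$ and $0<s<1$, or let $N=3$ and $s=1/2$. Then for every homogeneous minimizer the set $\{m=1\}$ is a half-space. Consequently none is singular at $0$.
\end{proposition}

\begin{proof}
 In both cases $p\le2$ and $\beta\le1$. The map $e\mapsto\bar\mu(\Sp^{N-1})$, with $\mu=\partial_em$, is linear. We show that $\mu=0$ for every unit vector $e$ in its kernel. Then $m$ depends on one variable, and the first claim follows. The second follows from the first and the last statement of Lemma \ref{l:formula}.

 So fix such an $e$, and use \eqref{e:cut} with $h=0$ and $\eta=\eta_T$. Since $m\in BV_{loc}$, the functions $(m_t-m_{-t})/2t$ are bounded in $L^1$. By \eqref{e:cv1} they converge weakly to $\eta\mu$. Any weak limits of their positive and negative parts dominate $\eta\mu^+$ and $\eta\mu^-$.

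 On the right side of \eqref{e:cut} we split $G=G^\eps+G_\eps$ and $u=G^\eps*m+u_\eps$. By \eqref{e:cv2}, the terms containing $G^\eps$ contribute $O(\eps^{2s})t^2$. The other terms are smooth and are computed by \eqref{e:cv1}. Dividing by $2t^2$ and letting $t\to0$, we obtain
 \begin{multline*}
  4\iint G(x-z)\eta(x)\eta(z)\,d\mu^+(x)\,d\mu^-(z)\\
  \le\int\eta^2\partial_eu_\eps\,d\mu-\iint G_\eps(x-z)\eta(x)\eta(z)\,d\mu\,d\mu+O(\eps^{2s}).
 \end{multline*}
 By the choice of $e$, every integrable radial function has zero integral against $\mu$. So by Lemma \ref{l:formula}, the first two terms on the right equal
 \[
  \frac12\iint\Big(G_\eps(x-z)-c_0(|x|+|z|)^{-p}\Big)\big(\eta(x)-\eta(z)\big)^2\,d\mu\,d\mu .
 \]
 This integral converges absolutely. Since $p\le2$, we may let $\eps\to0$ by dominated convergence. In the variables $\xi,\ell$ the resulting inequality is
 \[
  4\iint\!\int_\R g\,\rho_T\,d\ell\,d\bar\mu^+d\bar\mu^-
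  \le\iint\!\int_\R\big(g(\ell,\theta)-g(\ell,\pi)\big)\big(\cosh\beta\ell-\rho_T\big)\,d\ell\,d\bar\mu\,d\bar\mu .
 \]
 Because $\beta\le1$ and $p\le2$, we have
 \[
  (\cosh\beta\ell-1)\Big(\frac{g(\ell,0)}{g(\ell,\pi)}-1\Big)
  =2\sinh^2\frac{\beta\ell}2\,\Big(\coth^p\frac{|\ell|}2-1\Big)\le2,
 \]
 with strict inequality when $N=2$. So we may let $T\to\infty$, and we get
 \[
  4\iint K\,d\bar\mu^+d\bar\mu^-\le\iint R\,d\bar\mu\,d\bar\mu,\qquad
  R(\theta)=\int_\R\big(g(\ell,\theta)-g(\ell,\pi)\big)(\cosh\beta\ell-1)\,d\ell .
 \]
 Moreover $0\le R\le R(0)\le2K(\pi)$, and the last inequality is strict when $N=2$.

 The measures $\bar\mu^+$ and $\bar\mu^-$ have the same mass $\mathfrak m$. Therefore
 \[
  4K(\pi)\mathfrak m^2\le4\iint K\,d\bar\mu^+d\bar\mu^-\le2R(0)\mathfrak m^2\le4K(\pi)\mathfrak m^2 .
 \]
 If $N=2$, this forces $\mathfrak m=0$. If $N=3$ and $\mathfrak m>0$, it forces $\bar\mu^+$ and $\bar\mu^-$ to be point masses at antipodal points. This is impossible, since the derivative of a $BV$ function in $\R^3$ does not charge a ray.
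\end{proof}

\begin{proposition}\label{p:three}
 If $N=3$ and $1/2<s\le7/8$, there is no homogeneous minimizer.
\end{proposition}

\begin{proof}
 Let $u$ be one. By Proposition \ref{p:plane} and Lemma \ref{l:federer}, the cone $S$ is locally finite, so $S=\{0\}$. Hence $\Sigma=\Gamma\cap\Sp^2$ is a finite union of closed $C^1$ curves. It is nonempty by Corollary \ref{c:both}. With $\nu=\nabla_xu/|\nabla_xu|$, we have $Dm=2\nu\,\H^2|_\Gamma$. Note that $1<p<2$.

 Apply \eqref{e:flip}, with $C=0$, to $F=\{0<u<t\eta_T|\nabla_xu|\}$. Divide by $t^2$ and let $t\to0$. The coarea formula and lower semicontinuity give
 \begin{equation}\label{e:stab}
  \iint_{\Gamma\times\Gamma}G(x-z)\eta_T(x)\eta_T(z)\le\frac12\int_\Gamma|\nabla_xu|\,\eta_T^2=\frac12\int_\Sigma|\nabla_xu| .
 \end{equation}
 We compute the right side from \eqref{e:der2}, which extends to $\Sigma$ by dominated convergence. Let
 \[
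  L(\theta)=\int_0^\infty(1+r^2-2r\cos\theta)^{-p/2}\,dr=\int_\R\cosh(\gamma\ell)\,g(\ell,\theta)\,d\ell,\qquad\gamma=s-\tfrac12 .
 \]
 Writing $r=(r-\cos\theta)+\cos\theta$, we find
 \[
  \int_0^\infty\Big((1+r^2-2r\cos\theta)^{-p/2}-r^{-p}\Big)r\,dr=L(\theta)\cos\theta-\frac1{2-p}.
 \]
 Letting $T\to\infty$ in \eqref{e:stab} therefore gives
 \begin{equation}\label{e:link}
  \iint_{\Sigma\times\Sigma}K\le\iint_{\Sigma\times\Sigma}L\cos\theta\;\nu\cdot\nu'-\frac1{2-p}\Big|\int_\Sigma\nu\Big|^2,
 \end{equation}
 where primes denote values at $\omega'$. These integrals are finite, since $K\le L\le C\theta^{1-p}$.

 We have $K\le L\le K+\lambda$, where
 \[
  \lambda=\int_\R(\cosh\gamma\ell-1)\,g(\ell,0)\,d\ell .
 \]
 We check below that $\lambda<K(\pi)$. The field $\tau=\omega\times\nu$ is a unit tangent to the closed curves of $\Sigma$, so $\int_\Sigma\tau=0$. Hence \eqref{e:link} implies
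 \begin{equation}\label{e:link2}
  \iint_{\Sigma\times\Sigma}K\le\iint_{\Sigma\times\Sigma}\big(L\cos\theta\;\nu\cdot\nu'-\lambda\,\tau\cdot\tau'\big).
 \end{equation}
 For $0<\theta<\pi$, let $(\nu_1,\nu_2)$ and $(\nu_1',\nu_2')$ be the components of $\nu$ and $\nu'$ along and across the great circle through $\omega$ and $\omega'$. Then
 \[
  \nu\cdot\nu'=\cos\theta\,\nu_1\nu_1'+\nu_2\nu_2',\qquad\tau\cdot\tau'=\nu_1\nu_1'+\cos\theta\,\nu_2\nu_2' .
 \]
 So the integrand on the right of \eqref{e:link2} is
 \[
  (L\cos^2\theta-\lambda)\,\nu_1\nu_1'+(L-\lambda)\cos\theta\;\nu_2\nu_2' .
 \]
 Since $0<L-\lambda\le K$ and $\lambda<K$, both coefficients have modulus less than $K$. The integrand is therefore less than $K$ almost everywhere, which contradicts \eqref{e:link2}.

 It remains to check that $\lambda<K(\pi)$. The integral $\int(\cosh\gamma\ell-1)|2\sinh(\ell/2)|^{-w}\,d\ell$ is analytic in $2\gamma<\operatorname{Re}w<3$. For $2\gamma<w<1$, the substitution $r=e^\ell$ shows that it equals
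 \[
  \Bt\big(\tfrac w2+\gamma,1-w\big)+\Bt\big(\tfrac w2-\gamma,1-w\big)-2\Bt\big(\tfrac w2,1-w\big).
 \]
 We continue this identity to $w=p$ and put $q=p-1\in[1/4,1)$. The first term becomes $-1/q$ and the second vanishes. The reflection formula evaluates the third, and we obtain
 \[
  \lambda=\frac{K(\pi)}{\sin(\pi q/2)}-\frac1q .
 \]
 So we need $K(\pi)f(q)<1$, where $f(q)=q/\sin(\pi q/2)-q$. The function $f$ is convex and $f'(1)=0$, so $f(q)\le f(1/4)<0.41$. By H\"older's inequality,
 \[
  K(\pi)\le\Bt(\tfrac58,\tfrac58)\le\Bt(\tfrac12,\tfrac12)^{3/4}\,\Bt(1,1)^{1/4}=\pi^{3/4}<2.37 .
 \]
 Since $0.41\cdot2.37<1$, the proof is complete.
\end{proof}

Combining Theorem \ref{t:reg}, Lemma \ref{l:federer} and the last two propositions, we obtain our first main result.

\begin{theorem}\label{t:main}
 Let $0<s<1$, and let $u$ be a minimizer of \eqref{e:J} in $\Omega\subset\R^n$. Then $\Gamma\setminus S$ is a $C^1$ hypersurface of $\R^{n-1}$. The set $S$ is empty if $n\le3$, it is locally finite if $n=4$, and
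 \[
  \dim_\H S\le n-4\qquad\text{if }n\ge4 .
 \]
 If $1/2\le s\le7/8$, then $S$ is empty if $n\le4$, it is locally finite if $n=5$, and $\dim_\H S\le n-5$ if $n\ge5$.
\end{theorem}

\begin{remark}
 The symmetric solutions of \cite[Sections 5 and 6]{AS} have $n=3$, and their free boundaries consist of at least four rays meeting at a point. So they are not minimizers for any $s$. This does not conflict with the stability shown there for $s\le1/2$, which concerns perturbations $u+tw$ with a fixed smooth $w$.
\end{remark}

\section{Minimizing symmetric solutions}\label{s:examples}

In this section we start from an even function $m:\R^N\to\{-1,1\}$, homogeneous of degree zero, and define
\begin{equation}\label{e:candidate}
 u(X)=\int_{\R^N}\Big(\tfrac12G(X-z)+\tfrac12G(X+z)-G(z)\Big)m(z)\,dz .
\end{equation}
The integrand is $O(|z|^{-p-2})$ at infinity, so the integral converges. The function $u$ is homogeneous of degree $2s$. It has the form \eqref{e:rep} in every ball centered at the origin, so it satisfies \eqref{e:EL}.

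\begin{lemma}\label{l:calib}
 Suppose that there is a measurable function $\varrho$ on $\R^N$ such that, for almost every $x$,
 \begin{equation}\label{e:calib}
  m(x)u(x)\ge2\int_{\{z\,\mid\,m(z)=m(x),\ \varrho(z)\le\varrho(x)\}}G(x-z)\,dz .
 \end{equation}
 Then $u$ is a homogeneous minimizer.
\end{lemma}

\begin{proof}
 By \eqref{e:calib}, $|u|=mu$ on $\R^N$. Given a compactly supported $\phi$, let $F$ be the bounded set where $m(u+\phi)<0$, and put $\delta=-2m\chi_F$. Then $|u+\phi|=(m+\delta)(u+\phi)$. By \eqref{e:EL} and $\int y^a|\nabla(\phi-G*\delta)|^2\ge0$,
 \begin{align*}
  J(u+\phi)-J(u)&=\int y^a|\nabla\phi|^2-2\int\delta(u+\phi)\ge-\iint G(x-z)\delta(x)\delta(z)+4\int_F|u|\\
  &\ge4\sum_\pm\Big(\int_{F^\pm}|u|-\iint_{F^\pm\times F^\pm}G\Big),
 \end{align*}
 where $F^\pm=F\cap\{m=\pm1\}$. By symmetry, each double integral is at most twice its part over $\{\varrho(z)\le\varrho(x)\}$. So each term is nonnegative by \eqref{e:calib}.
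\end{proof}

\begin{theorem}\label{t:sharp}
 There is $s_0<1$ with the following property. For $s_0<s<1$ and $n\ge4$, there is a homogeneous minimizer in $\R^n$ whose free boundary is
 \[
  \big\{x_3^2=\kappa^2(x_1^2+x_2^2+x_3^2)\big\}\qquad\text{for some }\kappa=\kappa(s)\in(\tfrac12,\tfrac23).
 \]
 Its singular set is the subspace $\{x_1=x_2=x_3=0\}$ of $\R^{n-1}$, of dimension $n-4$.
\end{theorem}

\begin{proof}
 It suffices to take $N=3$ and then add variables. Let $3/4\le s<1$, so that $1<p\le3/2$. Constants below do not depend on $s$. For $\kappa\in[1/2,2/3]$ let $m=\sgn(|x_3|-\kappa|x|)$, and let $v_\kappa$ be the trace of $u/c_0$, with $u$ as in \eqref{e:candidate}.

 For $|x|\le2$, the region $|z|<4$ contributes to $v_\kappa$ a function which is bounded in $C^1$. For $z=r\omega$ with $r>4$, we have, in $C^1$ with respect to $x$,
 \[
  \tfrac12|x-z|^{-p}+\tfrac12|x+z|^{-p}-r^{-p}=\frac p2\,r^{-p-2}\big((p+2)(x\cdot\omega)^2-|x|^2\big)+O(r^{-p-4}).
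 \]
 Also $(p-1)\int_4^\infty r^{-p}\,dr\to1$ as $s\to1$. Therefore, in $C^1(B_2')$ and uniformly in $\kappa$,
 \begin{equation}\label{e:limit}
  (p-1)v_\kappa\longrightarrow\frac12\int_{\Sp^2}\big(3(x\cdot\omega)^2-|x|^2\big)m(\omega)\,d\omega
  =2\pi(\kappa-\kappa^3)\big(3x_3^2-|x|^2\big).
 \end{equation}
 On $\Sp^2$ the function $v_\kappa$ depends only on $|x_3|$. Its value at $|x_3|=\kappa$ is continuous in $\kappa$. For $s$ near $1$, this value is negative when $\kappa=1/2$ and positive when $\kappa=2/3$. Choose $\kappa$ for which it vanishes. Then \eqref{e:limit} and homogeneity give
 \begin{equation}\label{e:lower}
  m(x)v_\kappa(x)\ge\frac c{p-1}|x|^{2s}d(x),\qquad d(x)=\Big|\frac{|x_3|}{|x|}-\kappa\Big| .
 \end{equation}
 So $\Gamma$ is the stated cone, and the gradient vanishes on $\Gamma$ only at the origin.

 We now verify \eqref{e:calib} with $\varrho(x)=|x|^{5/2}d(x)$. By scaling we may take $|x|=1$. The set $Z=\{z\mid\varrho(z)\le d(x)\}$ meets the sphere of radius $r$ in a set of area at most $Cd(x)r^{-1/2}$. So the regions $|z|<1/2$ and $|z|>2$ contribute to $\int_Z|x-z|^{-p}\,dz$ at most
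 \[
  Cd(x)\Big(\int_0^{1/2}r^{-1/2}\,dr+\int_2^\infty r^{-3/2}\,dr\Big)\le Cd(x).
 \]
 The rest of $Z$ lies in $\{1/2\le|z|\le2,\ d(z)\le6d(x)\}$. This set meets each ball of radius $\rho$ in a set of volume at most $Cd(x)\rho^2$. Since $p\le3/2$, it also contributes at most $Cd(x)$. By \eqref{e:lower}, inequality \eqref{e:calib} holds once $p-1=2-2s$ is small.
\end{proof}

For $x=(x',x'')\in\R^k\times\R^k$ let $\Phi(x)=|x'|^4-|x''|^4$.

\begin{theorem}\label{t:simons}
 Let $0<s<1$, $k\ge18$ and $N=2k$. Then \eqref{e:candidate} with $m=\sgn\Phi$ defines a homogeneous minimizer. Its free boundary is the Simons cone $\{|x'|=|x''|\}$, and it is singular at $0$. Hence singular minimizers exist for every $s$ and every $n\ge37$.
\end{theorem}

\begin{proof}
 Let $P_t$ be the heat kernel on $\R^N$. Then $G=c\int_0^\infty t^{s-1}P_t\,dt$ on $\R^N$, with $c>0$. We have
 \[
  \int\big|\tfrac12P_t(x-z)+\tfrac12P_t(x+z)-P_t(z)\big|\,dz\le C\min(1,|x|^2/t).
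 \]
 Also $\int P_tm=0$, by exchanging $x'$ and $x''$. So Fubini's theorem gives
 \[
  u(x)=c\int_0^\infty t^{s-1}(P_t*m)(x)\,dt .
 \]
 Let $\Phi(x)>0$. By Lemma \ref{l:gauss} below and scaling,
 \[
  (P_t*m)(x)-2\int_{\{0<\Phi\le\Phi(x)\}}P_t(x-z)\,dz=2\int_{\{\Phi>\Phi(x)\}}P_t(x-z)\,dz-1\ge0 .
 \]
 Integrating in $t$ gives \eqref{e:calib} with $\varrho=|\Phi|$, and shows that $u(x)>0$. The case $\Phi(x)<0$ is symmetric. So $u$ is a minimizer and $\Gamma=\{\Phi=0\}$. This cone is not $C^1$ at $0$, so $0\in S$ by Theorem \ref{t:reg}. Adding variables gives the last claim.
\end{proof}

We have not settled the following questions.
\begin{itemize}
 \item What is the exact value of $n^*(s)$, in particular for $s=1/2$? We do not expect the numbers $7/8$ and $37$ to be optimal.
 \item Is $n^*(s)\ge5$ also for $s<1/2$?
 \item Is $\Gamma\setminus S$ of class $C^\infty$?
\end{itemize}

We close with the Gaussian inequality used above.

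\begin{lemma}\label{l:gauss}
 Let $k\ge18$, and let $Z$ be a standard Gaussian vector in $\R^{2k}$. If $\Phi(x)\ge0$, then $\mathbb P\big(\Phi(x+Z)>\Phi(x)\big)\ge1/2$.
\end{lemma}

\begin{proof}
 Put $A=|x'|^2$ and $B=|x''|^2$. The density of $|x''+Z''|^2$ is
 \[
  f_B(V)=c_kV^{k/2-1}e^{-(V+B)/2}\,\Theta(BV),\qquad\Theta(w)=\sum_{j\ge0}\frac{(w/4)^j}{j!\,(k/2)_j}.
 \]
 The function $\Theta$ solves $4w\Theta''+2k\Theta'=\Theta$. It has the product expansion $\Theta(w)=\prod_i(1+w/z_i^2)$, where the $z_i$ are the positive zeros of the Bessel function $J_{k/2-1}$ \cite[\S15.41]{W}. So
 \[
  \varphi(w):=2\frac{\Theta'(w)}{\Theta(w)}=\sum_i\frac2{w+z_i^2}
 \]
 is convex and decreases to $0$, while $w^2\varphi$ is convex and increases from $0$ to $\infty$. The differential equation becomes $2w\varphi'+w\varphi^2+k\varphi=1$. It implies $\partial_Bf_B=-\partial_V\big(V\varphi(BV)f_B\big)$, and also the bound of Amos \cite{Am},
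 \begin{equation}\label{e:amos}
  w\varphi^2+k\varphi\ge1 .
 \end{equation}

 Fix $A$, and let $U=U(V)=(V^2+A^2-B^2)^{1/2}$. The probability in question is
 \[
  F(B)=\int_0^\infty f_B(V)\int_U^\infty f_A(t)\,dt\,dV .
 \]
 By symmetry $F(A)=1/2$, so it suffices to show that $F'(B)\le0$ for $0<B<A$. Integrating by parts, we find
 \[
  F'(B)=-\int_0^\infty\psi\,\varpi\,dV,\qquad\psi(V)=V^2\varphi(BV)-B,\qquad\varpi(V)=\frac{f_B(V)f_A(U)}U .
 \]
 Let $V_1$ be the zero of the convex increasing function $\psi$. Since $\psi\ge\psi'(V_1)(V-V_1)$, it is enough to prove
 \begin{equation}\label{e:mean}
  \int_0^\infty(V-V_1)\,\varpi\,dV\ge0 .
 \end{equation}

 The derivative of $V^{-2}f_B(V)f_A(U)$ has integral zero over $(0,\infty)$. This says that
 \begin{equation}\label{e:stein}
  \int_0^\infty\Big(\frac UV\,\alpha_1+\alpha_2\Big)\frac\varpi V\,dV=0,
 \end{equation}
 where
 \[
  \alpha_1=\frac{k-6}V-1+B\varphi(BV),\qquad\alpha_2=\frac{k-2}U-1+A\varphi(AU).
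 \]
 Both $\alpha_1$ and $\alpha_2$ are convex and strictly decreasing as functions of $V^2$. We claim that both are nonnegative at $V_1$.

 Put $t=B/V_1$. Then $B\varphi(BV_1)=t^2$, and \eqref{e:amos} gives $t^3+kt/V_1\ge1$. If $t\ge1$, then clearly $\alpha_1(V_1)\ge0$ and $V_1\le B$. If $t<1$, then
 \[
  \frac k{V_1}\ge\frac{1-t^3}t\ge\frac32(1-t^2),\qquad V_1-B=V_1(1-t)\le\frac{kt}{1+t+t^2}\le\frac k3 .
 \]
 Since $k-6\ge2k/3$, we again have $\alpha_1(V_1)\ge0$. In both cases $V_1\le B+k/3$, and hence $U(V_1)\le A+k/3$.

 At any point where $\alpha_2<0$, the number $\rho=A\varphi(AU)$ satisfies $0<\rho<1-(k-2)/U$. By \eqref{e:amos},
 \[
  A\le\rho(U\rho+k)<\Big(1-\frac{k-2}U\Big)(U+2)<U-k+4 .
 \]
 Since $k/3\le k-4$, this cannot happen at $V_1$. The claim is proved.

 The function $U/V$ is decreasing, and $\alpha_1$ changes sign once, from positive to negative. So $(U/V)\alpha_1\ge c\,\alpha_1$ everywhere, where $c$ is the value of $U/V$ at the zero of $\alpha_1$. By convexity and the claim,
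 \[
  c\,\alpha_1+\alpha_2\ge-\Lambda(V^2-V_1^2)\qquad\text{for some }\Lambda>0 .
 \]
 Now \eqref{e:stein} gives $\int(V^2-V_1^2)V^{-1}\varpi\,dV\ge0$. Since $(V^2-V_1^2)/V\le2(V-V_1)$, this proves \eqref{e:mean}.
\end{proof}

\end{document}
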